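# Exact bounds on the plateau in sheared granular liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The plateau in the slow dynamics of sheared granular liquids is examined without a closure approximation. We derive an exact inequality between the energy dissipated in a cage and the deformation of that cage. It holds for soft and hard frictionless spheres at any density, inelasticity and particle number. For hard spheres with restitution coefficient $e$, it limits the life of a tight cage to about $6/(1-e^2)$ thermal collisions, however high the pressure is. Related bounds are derived for start-up flow and for the density time-correlator.

**Keywords:** granular matter, liquid theory, cage effect, exact inequalities

## Introduction

Kinetic theory describes granular shear flow up to a volume fraction $\varphi$ of about $0.5$ [1]. At higher densities a particle is confined by its neighbours. In thermal liquids this cage produces a plateau in the density time-correlator [2]. In simulations of sheared grains, the plateau is missing unless collisions are very nearly elastic [3–5]. An explanation based only on the equations of motion has been lacking.

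Existing explanations use mode coupling theory (MCT). Suzuki and Hayakawa [4] included density-current modes and found numerically that the plateau is lost for $e<0.9999$. Their later version, which imposes energy balance, gives two-step relaxation at $e=0.98$ and none at $e=0.94$ [5]. The most developed theory is the granular integration through transients of Kranz *et al.* [6, 7]. Its power balance makes the number of collisions per unit strain proportional to $\sigma/[nT(1-e^2)]$, where $\sigma$ is the shear stress, $n$ the density and $T$ the granular temperature. This alone does not limit the plateau, because $\sigma/nT$ grows without bound near jamming and the strain that a cage survives comes from the closure. All these theories factorize higher correlations and assume isotropy.

Work on jamming offers another tool. Wyart [8] combined force balance with the geometry of contacts to constrain static packings, and Brito and Wyart [9] treated averaged collisional impulses as contact forces. DeGiuli *et al.* [10] built a scaling theory of dense flow on virtual work, assuming that a finite fraction of the kinetic energy is lost whenever velocities decorrelate.

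We borrow the device of weighting each contact by its force, and apply it to finite displacements between two times. This shows that the energy a cage can dissipate is set by the temperature rather than by the stress. The loss of the plateau is thereby expressed through exact inequalities with explicit constants.

## Formulation

We use the model of Ref. [4]. It consists of $N$ frictionless spheres of mass $m$ and diameter $d$, obeying the SLLOD equations under Lees–Edwards boundary conditions [11],

$$
\dot{\mathbf r}_i=\mathbf c_i+\kappa\mathbf r_i,\qquad m\dot{\mathbf c}_i=\mathbf F_i-m\kappa\mathbf c_i. \tag{1}
$$

Here $\kappa\mathbf r=\dot\gamma y\,\mathbf e_x$ with $\dot\gamma>0$, so that $\kappa^2=0$. With $\mathbf r_{ij}=\mathbf r_i-\mathbf r_j$, the force is

$$
\mathbf F_i=\sum_j(f_{ij}+g_{ij})\hat{\mathbf r}_{ij},\qquad f_{ij}=-U'(r_{ij}),\qquad g_{ij}=-\zeta\,\Theta(d-r_{ij})\,\dot r_{ij}. \tag{2}
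$$

The potential $U$ is convex, non-increasing, and zero for $r\ge d$. This covers linear and Hertzian springs.

We treat inelastic hard spheres in parallel. For them $U=g=0$ and $r_{ij}\ge d$. The force $f_{ij}$ is then a sum of delta functions in time with impulses $J=m(1+e)w/2$, where $w>0$ is the normal approach speed.

Positions are unfolded, and the same periodic image is followed in time. An overbar denotes the average over particles, and $\sum'\equiv N^{-1}\sum_{i<j}$ includes images. The pressure tensor is

$$
\mathsf P=n\Big[m\,\overline{\mathbf c\mathbf c}+{\sum}'(f+g)\,\hat{\mathbf r}\,\mathbf r\Big]. \tag{3}
$$

Let $E_K=m\overline{c^2}/2$, $E_U=\sum'U$ and $D$ be the kinetic, elastic and accumulated dissipated energies per particle. For soft spheres $\dot D=\zeta\sum'\Theta\dot r^2$, and a hard collision dissipates $m(1-e^2)w^2/4$. Equation (1) gives the energy balance

$$
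\frac{d}{dt}(E_K+E_U+D)=\dot W\equiv-\dot\gamma P^{xy}/n. \tag{4}
$$

For two times $s\le s'$, we define the non-affine displacement and the change of a bond vector,

$$
\mathbf u_i=\mathbf r_i(s')-\Lambda(s'-s)\mathbf r_i(s),\qquad \delta\mathbf r_{ij}=\mathbf r_{ij}(s')-\mathbf r_{ij}(s), \tag{5}
$$

where $\Lambda(t)=1+\kappa t$. All images of a particle have the same $\mathbf u_i$. Quantities without a time argument are taken at the earlier time $s$.

Two relations hold on every trajectory. The first expresses repulsion. Write $r'=r_{ij}(s')$. Convexity gives $U(r)-U(r')\le f(r'-r)$, and $r'-r\le(r'^2-r^2)/2r$. Summing over pairs,

$$
{\sum}'\frac{f}{2r}|\delta\mathbf r|^2+{\sum}'f\,\hat{\mathbf r}\cdot\delta\mathbf r\ \ge\ E_U(s)-E_U(s'). \tag{6}
$$

For hard spheres, Eq. (6) follows from $r'\ge d=r$ at each collision.

The second is a virtual-work identity. Inserting $\delta\mathbf r_{ij}=(s'-s)\kappa\mathbf r_{ij}+\mathbf u_i-\mathbf u_j$ and using Eqs. (3) and (4),

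$$
{\sum}'(f+g)\,\hat{\mathbf r}\cdot\delta\mathbf r=-(s'-s)\big[\dot W+m\dot\gamma\,\overline{c^xc^y}\big]+\overline{\mathbf F\cdot\mathbf u}. \tag{7}
$$

### Cage inequality

A steady state means a stationary ensemble of trajectories in which the averages below are finite. The boundary offset is counted as part of the state. We assume neither molecular chaos nor isotropy. Brackets denote the ensemble average, together with the particle average where appropriate. We write

$$
3T=mv^2=m\langle c^2\rangle,\qquad \sigma=-\langle P^{xy}\rangle,\qquad \gamma=\dot\gamma t.
$$

By Eq. (4), the dissipation rate per particle is $\Gamma\equiv\langle\dot D\rangle=\sigma\dot\gamma/n$.

Fix the lag $t=s'-s$. Then Eq. (1) gives

$$
\frac{d\mathbf u_i}{ds}=\mathbf c_i(s+t)-\Lambda(t)\mathbf c_i(s)+\kappa\mathbf u_i. \tag{8}
$$

The quantity $m\overline{\mathbf c\cdot\mathbf u}$ is stationary in $s$, so its mean rate of change vanishes. The product rule also applies to hard spheres, because $\mathbf u_i$ is continuous. Equations (1) and (8) therefore yield

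$$
\langle\mathbf F\cdot\mathbf u\rangle=3T[1-\psi(t)]+\gamma m\langle c^xc^y\rangle,
$$

where $\psi$ is a normalized self-current correlator,

$$
v^2\psi(t)=\langle\mathbf c(0)\cdot\mathbf c(t)\rangle+\dot\gamma\langle c^x(0)u^y-c^y(0)u^x\rangle. \tag{9}
$$

When this is inserted in the average of Eq. (7), the terms in $\langle c^xc^y\rangle$ cancel:

$$
\Big\langle{\sum}'(f+g)\,\hat{\mathbf r}\cdot\delta\mathbf r\Big\rangle=3T[1-\psi(t)]-\Gamma t. \tag{10}
$$

As a check, for hard spheres with collision frequency $\nu$, both sides equal $\nu t\,m\,e(1+e)\langle w^2\rangle/4$ to first order in $t$.

Next we introduce the contact average and the cage deformation $B$,

$$
K=\Big\langle{\sum}'\frac fr\Big\rangle,\qquad \langle A\rangle_c=\frac1K\Big\langle{\sum}'\frac fr A\Big\rangle,\qquad B(t)=\langle|\delta\mathbf r|^2\rangle_c. \tag{11}
$$

Thus $B$ is the mean-square displacement of a particle relative to the neighbours that push on it, including the affine part. It stays on a plateau as long as the cage is intact.

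The Schwarz inequality bounds the dashpot term in Eq. (10):

$$
\Big|\Big\langle{\sum}'g\,\hat{\mathbf r}\cdot\delta\mathbf r\Big\rangle\Big|\le\Gamma t_b,\qquad 
t_b^2\equiv\frac{\langle\sum'\Theta|\delta\mathbf r|^2\rangle}{\langle\sum'\Theta\dot r^2\rangle}. \tag{12}
$$

On a plateau, $t_b$ is the time needed to cross the cage ballistically at the normal contact speed. For hard spheres we set $t_b=0$.

The right side of Eq. (6) averages to zero. Combining it with Eqs. (10) and (12), we obtain the *cage inequality*

$$
\boxed{\ \Gamma\,(t-t_b)\ \le\ 3T\,[1-\psi(t)]+\tfrac12K\,B(t)\ } \tag{13}
$$

for every steady state and every $t\ge0$.

The current term is itself bounded. Equation (9) gives

$$
|\psi(t)|\le1+\dot\gamma\langle u^2\rangle^{1/2}/v\le1+\gamma+\gamma^2/2, \tag{14}
$$

where the last step uses $\mathbf u=\int_0^t\Lambda(t-s)\mathbf c(s)\,ds$.

### Hard spheres

Write the pressure as $nT(1+Z)$, so that $K=3ZT/d^2$. We count each collision with the weight $mw^2/4T$ and define the number of *thermal collisions* per particle,

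$$
\mathcal N(t)=\nu t\,\frac{m\langle w^2\rangle}{4T},\qquad\text{so that}\qquad \Gamma t=\tfrac12(1-e^2)\,T\,\mathcal N(t). \tag{15}
$$

Here $\langle w^2\rangle$ is the plain average over collisions. For Maxwellian impacts $\mathcal N=\nu t$. In dense flows the weight discounts the feeble repeated collisions reported in Ref. [12]. Equation (13) becomes

$$
\boxed{\ (1-e^2)\,\mathcal N(t)\ \le\ 6\,[1-\psi(t)]+3Z\,B(t)/d^2.\ } \tag{16}
$$

The shear stress has dropped out. Call a cage tight if $ZB\ll d^2$. This is the case at high pressure for a cage of the free-volume size $d/Z$. Once the current correlation has decayed, a tight cage lasts at most about $6/(1-e^2)$ thermal collisions. If it has not decayed, Eq. (14) replaces the 6 by at most $12+6\dot\gamma\langle u^2\rangle^{1/2}/v$.

### Start-up flow

In Ref. [4] shear is switched on at time zero, so a bound without stationarity is also useful. Take any hard-sphere trajectory with finitely many collisions in $[0,t]$, and now fix $s'=t$. Then $d\mathbf u/ds=-\Lambda(t-s)\mathbf c$, and Eq. (7) becomes

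$$
{\sum}'f\,\hat{\mathbf r}\cdot\delta\mathbf r=-(t-s)\dot W+2E_K+m\dot\gamma\,\overline{c^yu^x}+\frac{d}{ds}\,m\overline{\mathbf c\cdot\mathbf u}.
$$

We integrate over $0\le s\le t$, using $W(s)=E_K(s)-E_K(0)+D(s)$ and $\mathbf u=0$ at $s=t$. Equation (6) then gives

$$
\int_0^t\!D\,ds\le\int_0^t\!\Big[E_K(0)+E_K+{\sum}'\frac{f}{2d}|\delta\mathbf r|^2+m\dot\gamma\,\overline{c^yu^x}\Big]ds-m\overline{\mathbf c\cdot\mathbf u}\,\Big|_{s=0}. \tag{17}
$$

Suppose that $E_K\le3T_*/2$ and $\overline{u^2}\le b^2$ throughout, and that the impulse-weighted mean of $|\delta\mathbf r|^2$ is at most $b^2$. With $P_c$ the time-averaged collisional pressure,

$$
\frac1t\int_0^tD\,ds\ \le\ 3T_*+\frac{3P_cb^2}{2nd^2}+b\sqrt{3mT_*}\Big(\frac1t+\dot\gamma\Big). \tag{18}
$$

For a constant dissipation rate the left side is $\Gamma t/2$. The same energy limit thus holds on single trajectories, up to a factor of two and the last term.

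## Density time-correlator

Since $B$ is a mean square, a few bonds could dominate it. We therefore derive separate bounds for the density time-correlator of Ref. [4],

$$
\Phi_{\mathbf q}(t)=N^{-1}\langle n_{\mathbf q(t)}(t)\,n_{\mathbf q}^*(0)\rangle,
$$

where $n_{\mathbf q}=\sum_ie^{i\mathbf q\cdot\mathbf r_i}$ for $\mathbf q\ne0$ and $\mathbf q(t)=(q_x,q_y-\gamma q_x,q_z)$. This section concerns steady states of hard spheres with $\Gamma>0$.

### Fixed wave vector

At moderate density an elementary bound follows from wave-vector advection, the mechanism identified by Fuchs and Cates [13]. We condition on the initial boundary offset so that $\mathbf q$ is an allowed wave vector. The Schwarz inequality gives $|\Phi_{\mathbf q}(t)|^2\le S_{\mathbf q}S_{\mathbf q(t)}$, where $S$ is the steady structure factor.

Let $\gamma_{\mathbf q}(h)$ be the infimum of the strains at which $S_{\mathbf q(t)}<h^2S_{\mathbf q}$. If $|\Phi_{\mathbf q}|\ge hS_{\mathbf q}$ throughout $[0,t]$, then $\gamma\le\gamma_{\mathbf q}(h)$.

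The tensor $\langle\mathsf P\rangle$ is positive semidefinite with trace $3nT(1+Z)$, so $\sigma\le\frac32nT(1+Z)$. By Eq. (15), a plateau of height $h$ therefore obeys

$$
(1-e^2)\,\mathcal N(t)\le3(1+Z)\,\gamma_{\mathbf q}(h). \tag{19}
$$

The right side is finite whenever $h^2S_{\mathbf q}>1$ and $S_{\mathbf q(t)}\to1$. This is the situation at the main peak of a liquid for $q_x\ne0$.

### Average over wave vectors

At high density the structure factor can be eliminated. The function $\Phi_{\mathbf q}(t)$ is the Fourier transform, at $\mathbf q(t)$, of the advected van Hove function

$$
G(\mathbf x,t)=N^{-1}\Big\langle\sum_{i,j}\delta\big(\mathbf x-\mathbf r_j(t)+\Lambda(t)\mathbf r_i(0)\big)\Big\rangle.
$$

We consider the overlap

$$
Q(t)=\int_{|\mathbf x|<a}d^3x\,\Big(1-\frac{x^2}{a^2}\Big)G(\mathbf x,t),\qquad a=\frac d3. \tag{20}
$$

Up to a constant, it is a weighted sum of $\Phi_{\mathbf q}(t)$ over wave vectors, and $Q(0)=1$. We put $\mu=\sigma/\langle P^{yy}\rangle$ and $\alpha=\dot\gamma d/v$, and restrict the strain to $\gamma\le2/3$.

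At most one particle $j$ satisfies $|\mathbf r_j(s+t)-\Lambda\mathbf r_i(s)|<a$. If there is one, we call $i$ *matched*, denote this vector by $\mathbf x_i$, and put $\eta_i=|\mathbf x_i|/a$. Otherwise we put $\eta_i=1$. Then $1-Q=\langle\eta^2\rangle$.

The smallest singular value of $\Lambda$ is at least $1-\gamma/2\ge2/3$. The points $\Lambda\mathbf r_i$ are thus at least $2a$ apart, and different particles have different matches. As in Eq. (8),

$$
d\mathbf x_i/ds=\mathbf c_j(s+t)-\Lambda\mathbf c_i+\kappa\mathbf x_i.
$$

Each $j$ occurs at most once. Counting unmatched particles as zero, we find

$$
\langle|d\mathbf x/ds|^2\rangle^{1/2}\le(2+\gamma)v+\dot\gamma a. \tag{21}
$$

Let $i$ and $k$ collide at time $s$, with normal $\hat{\mathbf r}=\hat{\mathbf r}_{ik}$. Then

$$
a(\eta_i+\eta_k)\ \ge\ d-d|\Lambda\hat{\mathbf r}|\ \ge\ -\gamma d\,\hat r^x\hat r^y-\tfrac12\gamma^2d\,(\hat r^y)^2. \tag{22}
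$$

If both are matched, the first step holds because their matches cannot overlap. Otherwise it holds because $d-d|\Lambda\hat{\mathbf r}|\le a$. The second step is $\sqrt z\le(1+z)/2$.

We multiply Eq. (22) by $f$, sum over pairs and average. The collisional shear stress is at least $\sigma-3nT/2$, and the collisional part of $\langle P^{yy}\rangle$ is at most $\sigma/\mu$. Using $\gamma\le2/3$,

$$
2ZT\langle\eta\rangle_c\ge(1-\gamma/2\mu)\,\Gamma t-T, \tag{23}
$$

where $\langle\eta\rangle_c$ is averaged over the two partners.

It remains to remove the weight. Let $I_i$ be the sum of the impulses $J$ received by particle $i$ during $0\le s\le\tau$, with $\tau=d/(Zv)$. In equilibrium $\tau$ is about two mean free times. The ratio $\chi=\langle I^2\rangle/\langle I\rangle^2$ measures how unevenly the pressure is shared.

Within this window, $\eta_i(s)\le\eta_i(0)+a^{-1}\int_0^\tau|d\mathbf x_i/ds|\,ds$. The Schwarz inequality and Eq. (21) then give

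$$
\langle\eta\rangle_c\le\sqrt\chi\,\Big[\sqrt{1-Q}+(8+\alpha)/Z\Big].
$$

Combining this with Eq. (23),

$$
\boxed{\ \Big(1-\frac{\gamma}{2\mu}\Big)(1-e^2)\,\mathcal N(t)\le2+4\sqrt\chi\,\Big[Z\sqrt{1-Q(t)}+8+\alpha\Big].\ } \tag{24}
$$

### Correlator sampled at collisions

Force balance gives a stronger dependence on the plateau height for $Q_c=1-\langle\eta^2\rangle_c$. This is the same overlap with its time origin sampled at collisions.

Define the truncated displacement

$$
\boldsymbol\xi_i=\mathbf x_i\min\{1,\ a/|\mathbf x_i|-1\}
$$

for matched particles, and $\boldsymbol\xi_i=0$ otherwise. As a function of $\mathbf x_i$ it vanishes at $|\mathbf x_i|=a$ and has Lipschitz constant one. It satisfies $|\boldsymbol\xi_i|\le a/2$ and, for matched particles, $|\mathbf x_i-\boldsymbol\xi_i|=\max(2|\mathbf x_i|-a,0)\le a\eta_i^2$.

We claim that at every collision

$$
\gamma d\,\hat r^x\hat r^y+\gamma^2d\,(\hat r^y)^2+\hat{\mathbf r}\cdot(\boldsymbol\xi_i-\boldsymbol\xi_k)+\tfrac59d\,(\eta_i^2+\eta_k^2)\ge0. \tag{25}
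$$

If one partner is unmatched, the left side is at least $-d/3-d/6+5d/9>0$. If both are matched, put $\mathbf b=\gamma d\,\hat r^y\mathbf e_x+\mathbf x_i-\mathbf x_k$. Non-overlap of the matches reads $\hat{\mathbf r}\cdot\mathbf b+b^2/2d\ge0$. Moreover,

$$
b^2\le2\gamma^2d^2(\hat r^y)^2+4a^2(\eta_i^2+\eta_k^2).
$$

Replacing $\mathbf x$ by $\boldsymbol\xi$ in $\hat{\mathbf r}\cdot\mathbf b$ costs at most $a(\eta_i^2+\eta_k^2)$. Since $a+2a^2/d=5d/9$, Eq. (25) follows.

Stationarity of $m\overline{\mathbf c\cdot\boldsymbol\xi}$ and Eq. (21) give

$$
\langle\mathbf F\cdot\boldsymbol\xi\rangle=m\langle\kappa\mathbf c\cdot\boldsymbol\xi\rangle-m\langle\mathbf c\cdot d\boldsymbol\xi/ds\rangle\le3T(2+\gamma+\alpha/2).
$$

We multiply Eq. (25) by $f$ and average as before. Its third term becomes $\langle\mathbf F\cdot\boldsymbol\xi\rangle$, and its last becomes $\frac{10}3ZT(1-Q_c)$. With $\gamma\le2/3$ we obtain

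$$
\boxed{\ \Big(1-\frac\gamma\mu\Big)(1-e^2)\,\mathcal N(t)\le18+3\alpha+\frac{20}{3}Z\,[1-Q_c(t)].\ } \tag{26}
$$

Equations (24) and (26) limit the plateau as follows. Suppose the correlator stays above $1-\delta$, and let $C$ be the right side evaluated at that level. If $\mu\le4/3$ and

$$
\mu\sigma/nT>2C, \tag{27}
$$

then $(1-e^2)\mathcal N$ reaches $2C$ while $\gamma<\mu/2$, which violates the inequality. The plateau must therefore end before

$$
\mathcal N=2C/(1-e^2). \tag{28}
$$

For bounded $\alpha$, the constant $C$ in Eq. (26) stays bounded as $Z\to\infty$ if $\delta=O(1/Z)$. In Eq. (24) this requires $\delta=O(1/Z^2)$, the free-volume scaling, together with bounded $\chi$. Because $\mu\sigma/nT\simeq\mu^2Z$, condition (27) selects flows close to jamming, where MCT was found to fail [5].

## Comparison with earlier results

To see the size of the bound (16), we compare a caged pair with two independent particles that diffuse with the elastic Enskog coefficient $D_E=3T/2m\nu$. With the equilibrium relation $Z=(\sqrt\pi/6)\,\nu d\sqrt{m/T}$, their relative mean-square displacement $12D_Et$ reaches $b^2$ after $\mathcal N_E=2Z^2b^2/\pi d^2$ collisions. As long as $B\le b^2$, Eq. (16) gives

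$$
\frac{\mathcal N}{\mathcal N_E}\le\frac{3\pi}{2(1-e^2)Z}\Big[1+\frac{2(1-\psi)d^2}{Zb^2}\Big]. \tag{29}
$$

At a fixed scale $b$ and high pressure, glassy slowing down thus requires $(1-e^2)Z\ll1$. Compression at fixed $e$ makes the bound tighter, so it cannot restore the slowing down.

The following evaluations are only illustrative, since they use $\psi=0$, $b=d/4$ and equilibrium estimates of $Z$.

At $\varphi=0.52$, the Carnahan–Starling formula gives $Z\simeq14$, and the right side of Eq. (29) is $1.1/(1-e^2)$. A delay of one decade then needs $e>0.94$. At this density, the MCT of Ref. [5] shows two-step relaxation for $e=0.98$ and not for $e=0.94$.

At $\varphi=0.63$, free-volume theory gives $Z\simeq200$, and the right side is $0.027/(1-e^2)$. One decade now needs $e>0.9986$. The simulations of Ref. [5] at this density find the plateau suppressed even at $e=0.999$. A single formula thus gives the scale of both observations.

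## Concluding remarks

The mechanism behind Eq. (13) is geometric. Shear supplies energy by pushing loaded neighbours together. They cannot interpenetrate, and force balance prevents them from retreating on average, so they must move around each other. Current correlations enter only through $\psi$. In a randomly driven system the dissipated energy is not supplied by deformation, so there is no conflict with the glass transition predicted there for inelastic spheres [14].

Our results are upper bounds on the plateau. They do not prove that a plateau exists as $e\to1$, and they neither confirm nor exclude the particular threshold $e=0.9999$ of Ref. [4]. By Eq. (15), the power $(1-e^2)^{-1}$ is attained whenever $\sigma/nT$ and the cage-breaking strain have nonzero finite elastic limits, as in the glass of Ref. [6]. Except in the start-up bound, we have assumed that a steady state exists. The constants in Eqs. (24) and (26) are not optimized, and friction is not covered.

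In summary, the energy dissipated in a tight cage is at most a few times the granular temperature. The cage therefore lasts at most of order $1/(1-e^2)$ thermal collisions at any pressure, and the density time-correlator obeys the corresponding bounds (19), (24) and (26). These follow from the equations of motion, and any approximate theory of sheared granular liquids can be tested against them.
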